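\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}[1]{\par\vspace{1ex}\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\square$\par\vspace{1ex}}

\begin{document}

\title{\large\bf Transverse bifurcation of shock waves with physical viscosity:\\ cellular fronts and corrugated magnetohydrodynamic shocks}
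\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The bifurcation of nonplanar fronts from a planar viscous shock in a periodic channel is considered for compressible fluids with physical viscosity. It is proved that stationary and Hopf bifurcations with $O(2)$ symmetry occur under the usual spectral conditions. This covers gas dynamics and magnetohydrodynamics, which were left open by Pogan, Yao and Zumbrun and by Barker, Monteiro and Zumbrun. For slow parallel magnetohydrodynamic shocks, stationary corrugated fronts are shown to exist without any spectral hypothesis, for all viscosities and resistivities, whenever the magnetic field exceeds an explicit threshold.
\end{abstract}

\section{Introduction}

This paper is concerned with nonplanar fronts which bifurcate from a planar viscous shock wave. The principal example is the two-dimensional barotropic magnetohydrodynamic (MHD) system
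\begin{align}
\del_t\rho+\div(\rho u)&=0,\label{1.1}\\
\del_t(\rho u)+\div(\rho u\otimes u-H\otimes H)+\nabla\big(P(\rho)+\tfrac12|H|^2\big)&=\mu\Delta u+\mu'\nabla\div u,\label{1.2}\\
\del_tH-\operatorname{curl}(u\times H)=\nu\Delta H,\qquad \div H&=0.\label{1.3}
\end{align}
Here $\rho$, $u$ and $H$ are the density, velocity and magnetic field, and $\mu>0$, $\mu'\ge0$, $\nu>0$ are constants. The pressure is smooth with $P'>0$ and $\frac{d^2}{dv^2}P(1/v)>0$, as is the case for $P=A\rho^\gamma$, $\gamma\ge1$. We put $\mu_0=\mu+\mu'$.

Let $m>0$ and $u_->u_+>0$ satisfy the jump condition $mu_-+P(m/u_-)=mu_++P(m/u_+)$. By convexity, the equation
\[
\mu_0\bar u'=m(\bar u-u_-)+P(m/\bar u)-P(m/u_-)
\]
has a decreasing solution $\bar u(x_1)$ with $\bar u(\pm\infty)=u_\pm$. For every constant $h$ it gives a standing parallel shock
\begin{equation}\label{1.4}
\bar W:\qquad \rho=m/\bar u,\quad u=(\bar u,0),\quad H=(h,0).
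\end{equation}
Its Mach numbers $M_\pm=u_\pm/\sqrt{P'(m/u_\pm)}$ satisfy $M_->1>M_+$. The shock is called slow if
\begin{equation}\label{1.5}
h^2>mu_-.
\end{equation}
Slow shocks are subject to a corrugation instability (\cite{SE,FT,BMZ}), and one expects them to give way to nonplanar fronts. In the same way, an oscillatory transverse instability of a shock or a detonation should produce spinning and cellular fronts.

For strictly parabolic systems, Hopf bifurcation from a viscous shock was established by Texier and Zumbrun \cite{TZ1} and by Sandstede and Scheel \cite{SS}, and stationary transverse bifurcation by Monteiro \cite{Mo}. With physical viscosity there is no smoothing in \eqref{1.1}, and the term $u\cdot\nabla\rho$ loses a derivative. In one space dimension Texier and Zumbrun \cite{TZ2,TZ3} removed this term by Lagrangian coordinates. Pogan, Yao and Zumbrun \cite{PYZ} extended that approach to $O(2)$ Hopf bifurcation in a channel for systems such as thermoviscoelasticity. They pointed out that it fails for gas dynamics and MHD, whose Lagrangian equations are invariant under all volume preserving diffeomorphisms. Barker, Monteiro and Zumbrun \cite{BMZ} verified numerically the spectral conditions for a stationary bifurcation from \eqref{1.4}, and they singled out the nonlinear bifurcation with physical viscosity as an important open problem.

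In this paper we shall solve both problems for shocks of Lax type. Theorems \ref{thm4.1} and \ref{thm4.2} give the Hopf and the stationary bifurcation for a class of systems which contains gas dynamics, MHD and reacting flow. As in the works above, they assume that a simple eigenvalue crosses the imaginary axis. Theorem \ref{thm4.3} needs no spectral assumption. It states that stationary nonplanar solutions of \eqref{1.1}--\eqref{1.3} bifurcate from every slow shock \eqref{1.4} for which
\begin{equation}\label{1.6}
h^2(1-M_+^2)>m(2u_+-u_-).
\end{equation}
This holds for all slow parallel shocks with compression ratio at least $2$, and at any amplitude if $|h|$ is large. For $\gamma=5/3$, $m=u_-=1$ and $u_+=0.86$, equality in \eqref{1.6} gives $|h|\approx1.9956$. The stability transitions computed in \cite{BMZ} for these values are $1.995$ (inviscid) and about $2$ (viscous). For $\gamma=1$ the inviscid transition was found explicitly in \cite{FKS}. To our knowledge, the existence of corrugated viscous shocks had not been proved for any value of the parameters. Their stability is not discussed here.

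The key idea is taken from the work of Hsia, Kagei, Nishida and Teramoto \cite{HKNT} on an artificial compressible system. There a change of the frequency is a singular perturbation of the time periodic problem. It is therefore made part of the principal operator, which is inverted uniformly, and the Lyapunov--Schmidt iteration is bounded in a strong norm and contracts in a weaker one. We treat the whole material derivative of the density in this way, with the unknown velocity as a coefficient, and so remain in Eulerian coordinates. An iteration which avoids the loss in the continuity equation was also used by Kagei and Nishida \cite{KN} for traveling waves near Poiseuille flow. Our uniform estimate combines an energy inequality of the type of Kawashima and Goodman (\cite{Ka,Go,Z}) with a two-norm perturbation argument in the spirit of \cite{KL}.

For Theorem \ref{thm4.3} we vary the width of the channel, as proposed in \cite{Mo}, and show that an orientation index changes between short and long waves. This is a variant of the stability index of \cite{GZ} and of the long wave expansion of \cite{ZS}. The long wave modes are degenerate here, but the sign of the energy flux allows us to avoid computing them.

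Section 2 fixes notation. Section 3 describes the class of systems and section 4 states the results. The linear problem is solved in section 5. Theorems \ref{thm4.1} and \ref{thm4.2} are proved in section 6, and Theorem \ref{thm4.3} in section 7.

\section{Preliminaries}

Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\R\times\T$. A function of period $2\pi/\xi$ in $x_2$ is regarded as a function of $(x,y)=(x_1,\xi x_2)\in\Omega$, so that $\del_1=\del_x$ and $\del_2=\xi\del_y$. For $a\ge0$ let $H^s_a$ be the space of $f$ with $e^{a\langle x\rangle}f\in H^s$, where $\langle x\rangle=(1+x^2)^{1/2}$, and let $L^2_a=H^0_a$. Sobolev indices are integers. For $U=(\phi,w)$ and $F=(f,g)$, with scalar first components, we set
\[
|U|_s=\|\phi\|_{H^s_a}+\|w\|_{H^{s+1}_a},\qquad |F|^*_s=\|f\|_{H^s_a}+\|g\|_{H^{s-1}_a},
\]
and we write $e_0=(1,0,\dots,0)$. The spaces $\X^s$ and $\Y^s$ of $2\pi$-periodic functions of $t$ have the norms
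\[
\|U\|_{\X^s}^2=\int_\T\big(|U|_s^2+\|\del_tU\|_{H^{s-1}_a}^2\big)\,dt,\qquad
\|F\|_{\Y^s}^2=\int_\T(|F|_s^*)^2\,dt .
\]
For these spaces $a>0$. We require of $F\in\Y^s$ that its first $n_0$ components have integral zero over $\T\times\Omega$, where $n_0$ is the number of conservation laws in \eqref{3.1} below. If $U\in\X^s$, then $\phi\in C(\T;H^{s-1}_a)$ and $w\in C(\T;H^s_a)$. Transport velocities are taken from
\[
\V^s=C_b^{s+1}(\R_x)+\big[L^2(\T;H^{s+1})\cap L^\infty(\T;H^s)\big].
\]
In the \emph{stationary case} all these spaces are restricted to functions independent of $t$.

We use two known facts on a system $Y'=C(x)Y$ whose smooth coefficient converges exponentially, with its derivatives, to $C_\pm$ as $x\to\pm\infty$.

\begin{lem}\label{lem2.1}{\rm(\cite{Pa})}
If $C_\pm$ have no imaginary eigenvalue, then $\del_x-C:H^{s+1}_a(\R)\to H^s_a(\R)$ is a Fredholm operator for small $a\ge0$. Its kernel consists of the exponentially decaying solutions. Its range is the annihilator of the exponentially decaying solutions of the adjoint system. It is onto if the solutions decaying at $+\infty$ and those decaying at $-\infty$ together span all solutions.
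\end{lem}

\begin{lem}\label{lem2.2}{\rm(conjugation lemma, \cite{MZ})}
There are invertible matrices $\Theta_\pm(x)$ on $\pm x\ge0$, converging exponentially to $I$, such that the solutions are $\Theta_\pm(x)e^{xC_\pm}Y_0$. If $C$ depends continuously or analytically on parameters, with uniform exponential convergence, then $\Theta_\pm$ can locally be chosen in the same way. No hyperbolicity of $C_\pm$ is required.
\end{lem}

\section{Planar shock waves with physical viscosity}

We consider systems
\begin{equation}\label{3.1}
\del_tG^0(W)+\sum_{j=1}^2\del_jG^j(W)-\sum_{j,k=1}^2\del_j\big(B^{jk}(W)\del_kw\big)-R(W)=0
\end{equation}
for $W=(\rho,w)$ in an open subset of $(0,\infty)\times\R^n$. The first two components of $w$ are the velocity $u$. The first $n_0\ge1$ components of $R$ vanish; without reactions $n_0=n+1$. The coefficients and the wave number $\xi>0$ of the channel are smooth and may depend smoothly on a real parameter $\eta$. We make the following assumptions.

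\begin{itemize}
\item[(A1)] The first equation is \eqref{1.1}, and $DG^0$ is invertible. After multiplication of \eqref{3.1} by $(DG^0)^{-1}$ the other equations read
\[
\del_tw-\sum A^{jk}(W)\del_j\del_kw+\beta(W)(\nabla\rho,0)=g_0(W,\nabla w)+g_1(W)[\nabla w,\nabla\rho].
\]
Here $g_1(W)$ is bilinear, $\beta>0$, and $\sum\zeta_j\zeta_kA^{jk}v\cdot v>0$ for nonzero $\zeta\in\R^2$, $v\in\R^n$.

\item[(A2)] There is a smooth family of stationary solutions $\bar W^\eta(x_1)$, with values in a compact set of states and with $\bar u_1\ge c>0$. For some $\theta>0$, $\bar W^\eta-W^\eta_\pm$ and its derivatives in $(x_1,\eta)$ are $O(e^{-\theta|x_1|})$ as $x_1\to\pm\infty$. At $\eta=0$ the end states are hyperbolic rest points of the profile equation. The unstable manifold of $W_-$ and the stable manifold of $W_+$ meet transversally along the profile, in a one-dimensional intersection.

\item[(A3)] At $\eta=0$, the linearization of \eqref{3.1} at either end state has no nonzero solution $e^{i(\omega t+\zeta_1x_1+\zeta_2x_2)}U_0$ with $(\omega,\zeta_1,\zeta_2)\in\R^3\setminus\{0\}$.

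\item[(A4)] The left-hand side of \eqref{3.1} commutes with $W\mapsto\mathsf SW(x_1,-x_2)$. Here $\mathsf S$ is diagonal with entries $\pm1$, fixes $\rho$, $u_1$ and $\bar W^\eta$, and reverses $u_2$.
\end{itemize}

The profile equation in (A2) is obtained as follows. Let $q=G^1(W)-B^{11}(W)w'$, so that $q'=R(W)$. The first $n_0$ components of $q$ are constants, and the first of them is $\rho u_1$, which determines $\rho$. By (A1) we can solve for $w'$. This gives a first order system for $w$ and the remaining components of $q$.

The Navier--Stokes--Fourier system of an ideal gas satisfies (A1) and (A4), with $w$ consisting of velocity and temperature and $\beta=P_\rho/\rho$. For a plane wave with $\zeta\ne0$, the energy identity shows that its $w$-component vanishes, and then the momentum equation shows that its density vanishes. The case $\zeta=0$ is trivial, so (A3) holds. Shock profiles exist by \cite{Gi}, and they are transversal because $W_-$ is a source. One-step reacting flow with species diffusion and an ignition temperature also satisfies (A1), (A3) and (A4), since the linearized reactant equation decouples at both end states. Thus transversal strong detonations are included.

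For MHD we follow \cite{BMZ} and replace \eqref{1.3} by
\begin{equation}\label{3.2}
\del_tH-\operatorname{curl}(u\times H)+(\div H,0)=\nu\Delta H .
\end{equation}
Then $(\del_t+\del_1-\nu\Delta)\div H=0$. Multiplying by $\div H$, we see that $\div H=0$ for all stationary or time periodic solutions considered below. They therefore solve \eqref{1.3}.

\begin{prop}\label{prop3.1}
Under \eqref{1.5}, the system \eqref{1.1}, \eqref{1.2}, \eqref{3.2} and the shock \eqref{1.4} satisfy {\rm(A1)--(A4)}.
\end{prop}

\pf{Proof} (A1) and (A4) are clear, with $\mathsf S$ reversing $u_2$ and $H_2$. A plane wave as in (A3) has $\div H=0$, and then the energy argument above applies. In the linearized profile equation the perturbation of $H_1$ solves $\nu H_1'=H_1$. When it vanishes, the perturbations $v_1,v_2,hb_2$ of $u_1,u_2,H_2$ solve
\begin{equation}\label{3.3}
\mu_0v_1'=\alpha v_1,\qquad \mu v_2'=mv_2-h^2b_2,\qquad \nu b_2'=\bar ub_2-v_2,
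\end{equation}
where $\alpha=m(1-P'(m/\bar u)/\bar u^2)$. We have $\alpha_->0>\alpha_+$, and the first equation has the solution $-\bar u'>0$.

By \eqref{1.5}, the system for $f=(v_2,b_2)$ has a saddle at both ends. Its stable directions lie in the backward invariant quadrant $\{v_2>0,\ b_2>0\}$. Its unstable directions lie in the forward invariant quadrant $\{v_2>0>b_2\}$. Hence there are solutions $f_\pm$, decaying at $\pm\infty$, which stay in these respective quadrants, and
\begin{equation}\label{3.4}
\det(f_+,f_-)<0 .
\end{equation}
The unstable and stable manifolds thus have dimensions $3$ and $2$ in $\R^4$, and their tangent spaces meet in a line. This proves (A2).\qed

\section{Transverse bifurcation}

We look for solutions $W=\bar W^\eta(x_1)+U(\omega t,x_1,\xi x_2)$ with $U\in\X^s$ and $\omega$ near a given $\omega_0>0$. We put $p=(\eta,\omega-\omega_0)$ and write the resulting equation \eqref{3.1} as
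\begin{equation}\label{4.1}
\F(p,U)=0 .
\end{equation}
In the stationary case we put $\omega=\omega_0=0$ and $p=\eta$. The linearization at $U=0$ is $\omega A^{0,\eta}\del_t+L^\eta$, where $A^{0,\eta}=DG^0(\bar W^\eta)$. Let $L^\eta(\zeta)$ be the ordinary differential operator obtained by replacing $\del_2$ with $i\zeta$. We omit $\eta$ when $\eta=0$. The spectral hypothesis is the following.

\begin{itemize}
\item[(H)] For some integer $l_c\ge1$, the kernels in $H^2(\R)$ of $i\omega_0A^0+L(l_c\xi)$ and of its adjoint are spanned by $U_c$ and $U_c^*$, with $(A^0U_c,U_c^*)_{L^2}=1$. The number
\[
\lambda'=-\big(\del_\eta[i\omega_0A^{0,\eta}+L^\eta(l_c\xi(\eta))]_{\eta=0}U_c,U_c^*\big)_{L^2}
\]
has nonzero real part. For integers $k,l\ge0$, the operator $ik\omega_0A^0+L(l\xi)$ is injective unless $(k\omega_0,l)$ is $(0,0)$ or $(\omega_0,l_c)$.
\end{itemize}
Thus $i\omega_0$ is a simple nonresonant eigenvalue of the mode $l_c$, and $\lambda'$ is its velocity. In the following theorems, the integers $s\ge4$ and $N\ge2$ are arbitrary, and $a,\delta_0>0$ are sufficiently small depending on them.

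\begin{thm}\label{thm4.1}
Assume {\rm(A1)--(A4)} and {\rm(H)} with $\omega_0>0$. Then there are $\Lambda,\Gamma\in\mathbb C$ such that the following assertions hold.

{\rm(i)} Equation \eqref{4.1} has a $C^N$ curve of solutions $(p,U)\in\R^2\times\X^s$, $|\delta|\le\delta_0$, with
\[
U=2\delta\re\big(e^{i(t+l_cy)}U_c\big)+O(\delta^2),\qquad
\lambda'\eta-i(\omega-\omega_0)=\Lambda\delta^2+O(\delta^4).
\]
These spinning waves depend only on $x$ and $t+l_cy$.

{\rm(ii)} It has a second such curve, consisting of reflection symmetric (cellular) waves, with
\begin{gather*}
U=2\delta\re\big(e^{i(t+l_cy)}U_c+e^{i(t-l_cy)}\mathsf SU_c\big)+O(\delta^2),\\
\lambda'\eta-i(\omega-\omega_0)=(\Lambda+\Gamma)\delta^2+O(\delta^4).
\end{gather*}

{\rm(iii)} If $\Lambda\ne\Gamma$, every sufficiently small solution in $\R^2\times\X^s$ gives, up to translations and reflection, either the planar shock or one of these waves.
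\end{thm}

\begin{thm}\label{thm4.2}
Assume {\rm(A1)--(A4)} and {\rm(H)} with $\omega_0=0$. Then \eqref{4.1} has a $C^N$ curve of reflection symmetric stationary solutions $(\eta,U)\in\R\times\X^s$, $|\delta|\le\delta_0$. For a suitable phase of $U_c$,
\[
U=2\delta\re\big(e^{il_cy}U_c\big)+O(\delta^2),\qquad \eta=O(\delta^2).
\]
Every sufficiently small stationary solution gives, up to translations, either the planar shock or one of these solutions.
\end{thm}

For slow MHD shocks we do not need (H).

\begin{thm}\label{thm4.3}
Let $\bar W$ be a parallel shock \eqref{1.4} satisfying \eqref{1.5} and \eqref{1.6}. Then there is $\xi_*>0$ with the following property. For every $0<\delta\le\delta_0$, the system \eqref{1.1}--\eqref{1.3} has a stationary solution
\[
W_\delta=\bar W(x_1)+U_\delta(x_1,\xi_\delta x_2)
\]
with $|U_\delta|_s\le C\delta$ and $\|\del_yU_\delta\|_{L^2(\Omega)}\ge\delta$, and $\xi_\delta\to\xi_*$ as $\delta\to0$. In particular, $W_\delta$ is a nonplanar front, periodic in $x_2$, with the same end states and the same speed as $\bar W$.
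\end{thm}

\section{The operator $\B(\omega,V)$}

In this section (H) is not assumed. Only finitely many values of $s$ will be used, and $a$ is taken small enough for all of them. For a real $V=(V_1,V_2)\in\V^s$ we define
\[
\B(\omega,V)U=\omega A^0\del_tU+LU+e_0T_V\phi,\qquad T_V\phi=\del_x(V_1\phi)+\del_y(V_2\phi).
\]
Neither $\del_t$ nor $T_V$ is bounded from $\X^s$ to $\Y^s$. We shall nevertheless invert $\B(\omega,V)$, up to finitely many dimensions, uniformly in $\omega$ and $V$. We begin with an energy inequality.

\begin{lem}\label{lem5.1}
Let $s\ge2$. For small $a\ge0$ there is an equivalent inner product $(\cdot,\cdot)_*$ on $H^s_a$ such that, whenever $|U|_{s+1}<\infty$,
\[
\re((A^0)^{-1}LU,U)_*\ge c|U|_s^2-C\|U\|_{L^2_a}^2,\qquad |(F,U)_*|\le C|F|_s^*|U|_s .
\]
The constants are independent of $a$. They are also independent of the period in $x_2$ if the norms are formed with $\del_1$ and $\del_2$.
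\end{lem}

\pf{Proof} We replace $U$ by $e^{a\langle x\rangle}U$ and work without weight. By (A1), $(A^0)^{-1}L$ becomes
\[
\tilde LU=\begin{pmatrix}
\bar u_1\del_1\phi+\bar\rho\div u+c_0\phi+\ell_0w\\
-\sum A^{jk}\del_j\del_kw+\beta(\nabla\phi,0)+c_1\nabla\phi+\ell_1(\phi,w,\nabla w)
\end{pmatrix},
\]
where $u$ is the velocity part of $w$. The maps $\ell_0,\ell_1$ are linear, and all coefficients are functions of $x$ which are bounded with their derivatives. With $E=e^{-\theta\langle x\rangle}$ we have
\[
|c_0|\le C(E+a),\qquad |c_1|+|\bar u_1'|+|\bar\rho'|+|\beta'|\le CE .
\]
Let $\chi=\exp(-K\int_0^xE)$, which is bounded above and below. Consider the Hermitian forms given by
\begin{align*}
(U,U)_1&=\sum_{|\gamma|=s}\int\chi\Big(\frac{\beta}{\bar\rho}|\del^\gamma\phi|^2+|\del^\gamma w|^2\Big),\\
(U,U)_2&=2\re\sum_{|\gamma|=s-1}\int\del^\gamma u\cdot\overline{\nabla\del^\gamma\phi},
\end{align*}
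and put $\mathcal R=|U|_{s-1}|U|_s$.

In $\re(\tilde LU,U)_1$ the transport term contributes $-\frac12\int(\chi\beta\bar u_1/\bar\rho)'|\del^\gamma\phi|^2$. Its commutator and the term $c_0\phi$ have top order coefficients $O(E+a)$. After integration by parts, the terms $\bar\rho\div u$ and $\beta\nabla\phi$ cancel up to $O(\mathcal R)$. We integrate by parts once in the term with $c_1$, and apply G\aa rding's inequality to $\chi^{1/2}\del^\gamma w$. This gives
\begin{align*}
\re(\tilde LU,U)_1\ge\int\chi\big\{&(cK-C)E|\nabla^s\phi|^2+c|\nabla^{s+1}w|^2\\
&-CE|\nabla^s\phi||\nabla^{s+1}w|-Ca|\nabla^s\phi|^2\big\}-C_K\mathcal R,
\end{align*}
with $c,C$ independent of $K$. Fixing $K$ large, we obtain
\[
\re(\tilde LU,U)_1\ge c\int E|\nabla^s\phi|^2+c\|\nabla^{s+1}w\|_{L^2}^2-Ca\|\nabla^s\phi\|_{L^2}^2-C\mathcal R .
\]
In the second form the first row of $\tilde L$ contributes $O(\mathcal R)$ after integration by parts, and $\beta\nabla\phi$ gives a positive term. Hence
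\[
\re(\tilde LU,U)_2\ge c\|\nabla^s\phi\|_{L^2}^2-C\int E|\nabla^s\phi|^2-C\|\nabla^{s+1}w\|_{L^2}^2-C\mathcal R .
\]
We set $(\cdot,\cdot)_*=(\cdot,\cdot)_1+\ep_0(\cdot,\cdot)_2+(\cdot,\cdot)_{H^{s-1}}$ and take first $\ep_0$ and then $a$ small. The first inequality follows by interpolating $|U|_{s-1}$ between $|U|_s$ and $\|U\|_{L^2}$. The second follows from one integration by parts in the $w$-component.\qed

We have not used the fact that $\bar W$ solves \eqref{3.1}. The lemma, and with it part (i) of the next one, holds uniformly for the linearizations at any family of functions of $x_1$ which satisfy the bounds in (A2) uniformly.

\begin{lem}\label{lem5.2}
Regard $\lambda A^0+L(\zeta)$ as an operator from $H^{s+1}_a(\R)$ to $H^s_a(\R)\times H^{s-1}_a(\R)$, $s\ge2$.

{\rm(i)} There is $R_0$, independent of small $a\ge0$, such that it is invertible if $\re\lambda\ge0$ and $|\lambda|+|\zeta|\ge R_0$. For such $\lambda,\zeta$ and functions $U$ proportional to $e^{i\zeta x_2}$,
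\begin{equation}\label{5.1}
|U|_s+|\lambda|\|U\|_{H^{s-1}_a}\le C|(\lambda A^0+L)U|_s^* .
\end{equation}

{\rm(ii)} If $\lambda\in i\R$ and $(\lambda,\zeta)\ne(0,0)$, it is Fredholm of index zero for sufficiently small $a\ge0$.

{\rm(iii)} For small $a>0$, the kernel of $L(0)$ is spanned by $\bar W'$. Its range consists of the functions whose first $n_0$ components have integral zero.
\end{lem}

\pf{Proof} Let $F=(\lambda A^0+L)U$ with $\re\lambda\ge0$. Lemma \ref{lem5.1} gives $|U|_s\le C(|F|_s^*+\|U\|_{L^2_a})$. From the equation,
\[
|\lambda|\|U\|_{H^{s-1}_a}+|\zeta|\|U\|_{L^2_a}\le C(|F|_s^*+|U|_s).
\]
This yields \eqref{5.1} for large $R_0$. For fixed $\lambda,\zeta$ the first equation then bounds $\phi$ in $H^{s+1}_a(\R)$, because $\bar u_1\ge c$.

For large real $\lambda$, the diagonal blocks of $\lambda+(A^0)^{-1}L(\zeta)$ are invertible. The first inverse is $O(\lambda^{-1})$ on $H^s_a$, and the second is $O(1)$ from $H^{s-1}_a$ to $H^{s+1}_a$. A Neumann series inverts the whole operator, and (i) follows by the method of continuity in $\lambda$.

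The operator is equivalent to a first order system for $(\phi,w,w')$. By (A3) and Lemma \ref{lem2.1}, it is Fredholm for $a=0$ on the connected set $(i\R\times\R)\setminus\{0\}$. Its index is zero by (i), and a small weight does not change it. This proves (ii).

For (iii), the condition on the integrals is clearly necessary. If it holds, the first $n_0$ components of $F$ have primitives in the weighted spaces, since $a>0$. We integrate these equations and eliminate $\phi$. What remains is the inhomogeneous linearized profile equation, to which (A2) and Lemma \ref{lem2.1} apply.\qed

Consider the Fourier modes $e^{i(kt+ly)}$ with $(k,l)\ne(0,0)$, where $k=0$ in the stationary case. Let $\K$ and $\K^*$ be the real kernels of $\B(\omega_0,0)$ and of its formal adjoint on these modes. By Lemma \ref{lem5.2} they are finite-dimensional, with equal dimension in each mode. Their elements are smooth and, for small $a$, decay faster than $e^{-2a|x|}$. Let $\mathcal P$ be the $L^2$-orthogonal projection on $\K^*$, and set
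\[
\Q=I-\mathcal P,\qquad \X^s_\perp=\{U\in\X^s;\ U\perp\K\text{ and }U\perp\bar W'\text{ in }L^2\}.
\]

\begin{thm}\label{thm5.3}
If $|\omega-\omega_0|+\|V\|_{\V^s}$ is small, the following assertions hold uniformly in $\omega$ and $V$.

{\rm(i)} For $s\ge3$ and $U\in\X^{s+1}_\perp$, we have $\|U\|_{\X^s}\le C\|\Q\B(\omega,V)U\|_{\Y^s}$.

{\rm(ii)} For $s\ge4$ and $F\in\Q\Y^s$, the equation $\Q\B(\omega,V)U=F$ has a unique solution $U\in\X^s_\perp$, and $\|U\|_{\X^s}\le C\|F\|_{\Y^s}$.
\end{thm}

For $0<\ep\le1$, let $T_V^\ep$ be obtained from $T_V$ by replacing $\del_x,\del_y$ with the centered difference quotients $D_1^\ep,D_2^\ep$ of step $\ep$. We put $T^0_V=T_V$ and define $\B^\ep(\omega,V)$ accordingly. Note that $T^\ep_V\phi$ has integral zero. The following lemma is proved at the end of the section.

\begin{lem}\label{lem5.4}
For $s\ge3$, uniformly in $0\le\ep\le1$,
\begin{align}
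\|T_V^\ep\phi\|_{L^2(\T;H^{s-1}_a)}&\le C\|V\|_{\V^{s-1}}\|U\|_{\X^s}&&(U\in\X^s),\label{5.2}\\
\Big|\int_\T\re\big((A^0)^{-1}e_0T_V^\ep\phi,U\big)_*dt\Big|&\le C\|V\|_{\V^s}\|U\|_{\X^s}^2&&(U\in\X^{s+1}).\label{5.3}
\end{align}
\end{lem}

\pf{Proof of Theorem \ref{thm5.3}} Let first $V=0$, and expand in Fourier series. Lemma \ref{lem5.2} (i) covers all but finitely many modes, uniformly in $\omega$, and Lemma \ref{lem5.2} (iii) covers the mode $(0,0)$. On each remaining mode, $\Q(ik\omega A^0+L(l\xi))$ is an isomorphism from the complement of $\K$ onto the range of $\Q$ when $\omega=\omega_0$, and hence for nearby $\omega$. Thus $\Q\B(\omega,0)$ has a uniformly bounded inverse
\begin{equation}\label{5.4}
\mathcal S(\omega):\Q\Y^s\to\X^s_\perp\qquad(s\ge2).
\end{equation}

Now let $U\in\X^{s+1}_\perp$. We take the product $(\cdot,\cdot)_*$ of $(A^0)^{-1}\B^\ep(\omega,V)U$ with $U$ and integrate over $\T$. The time derivative drops out for every $\omega$. We apply Lemmas \ref{lem5.1} and \ref{lem5.4}, and when $\omega_0>0$ we estimate $\del_tU$ from the equation. For small $V$ this gives
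\[
\|U\|_{\X^s}\le C\big(\|\B^\ep(\omega,V)U\|_{\Y^s}+\|U\|_{L^2(\T;L^2_a)}\big).
\]
Since the elements of $\K^*$ are smooth, $\mathcal P\B^\ep(\omega,V)U$ is bounded by the last term. By \eqref{5.4} and \eqref{5.2}, that term satisfies
\[
\|U\|_{L^2(\T;L^2_a)}\le C\|\Q\B(\omega,0)U\|_{\Y^{s-1}}
\le C\|\Q\B^\ep(\omega,V)U\|_{\Y^s}+C\|V\|_{\V^s}\|U\|_{\X^s}.
\]
We conclude that, uniformly in $\ep$,
\begin{equation}\label{5.5}
\|U\|_{\X^s}\le C\|\Q\B^\ep(\omega,V)U\|_{\Y^s}.
\end{equation}
The case $\ep=0$ is (i). With $s-1$ in place of $s$, it gives the uniqueness in (ii).

For $\ep>0$ the operator $K_\ep=\Q e_0T^\ep_V\mathcal S(\omega)$, in which $T_V^\ep$ acts on the first component, is bounded on $\Q\Y^s$. We apply \eqref{5.5} with $\tau V$, $0\le\tau\le1$, to $U=\mathcal S(\omega)G$ with $G\in\Q\Y^{s+1}$. By density we obtain, for all $G\in\Q\Y^s$,
\[
\|\mathcal S(\omega)G\|_{\X^s}\le C\|(I+\tau K_\ep)G\|_{\Y^s},\qquad
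\|G\|_{\Y^s}\le C_\ep\|(I+\tau K_\ep)G\|_{\Y^s}.
\]
By the method of continuity, $I+K_\ep$ is invertible. Hence $\Q\B^\ep(\omega,V)U_\ep=F$ has a solution with $\|U_\ep\|_{\X^s}\le C\|F\|_{\Y^s}$. A weak limit as $\ep\to0$ is the solution required in (ii).\qed

\pf{Proof of Lemma \ref{lem5.4}} We use $H^2\subset L^\infty$ and the inequality
\[
\|fg\|_{H^s}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty}).
\]
Together with the Leibniz rule for the $C_b$ part of $V$, it bounds $V\phi$ in $L^2(\T;H^s_a)$ by the right-hand side of \eqref{5.2}. This proves \eqref{5.2}.

Let $\psi=e^{a\langle x\rangle}\phi$. All terms in \eqref{5.3} are controlled by \eqref{5.2}, except
\[
\re\iint\frac{\chi\beta}{\bar\rho}\,\del^\gamma\big(e^{a\langle x\rangle}T^\ep_V\phi\big)\,\overline{\del^\gamma\psi},\qquad|\gamma|=s .
\]
The difference $e^{a\langle x\rangle}T^\ep_V\phi-\sum V_jD_j^\ep\psi$ is a sum of products of translates of $\psi$ with difference quotients of $V$, or with smooth bounded multiples of translates of $V$. By the same product inequality it is $O(\|V\|_{\V^s}\|U\|_{\X^s})$ in $L^2(\T;H^s)$. The commutator $[\del^\gamma,V_j]D_j^\ep\psi$ has the same bound in $L^2(\T;L^2)$, because $s\ge3$. Finally, $D_j^\ep$ is skew-symmetric, so that
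\[
\Big|\re\int b\,(D_j^\ep f)\bar f\Big|\le C\|\nabla b\|_{L^\infty}\|f\|_{L^2}^2
\]
for real $b$. We apply this with $b=\chi\beta V_j/\bar\rho$ and $f=\del^\gamma\psi$.\qed

\section{Proof of Theorems \ref{thm4.1} and \ref{thm4.2}}

We first reduce \eqref{4.1} to a finite-dimensional equation. We write $|z|$ for the $L^2$ norm on $\K$.

\begin{prop}\label{prop6.1}
Assume {\rm(A1)--(A4)}, and let $s\ge4$ and $N\ge2$. Near the origin there is a $C^N$ map $(p,z)\mapsto Z(p,z)\in\X^s_\perp$, $z\in\K$, with
\begin{equation}\label{6.1}
\|Z(p,z)\|_{\X^s}\le C(|p|+|z|)|z|
\end{equation}
and with the following property. The small solutions of \eqref{4.1} with $U\perp\bar W'$ are exactly $U=z+Z(p,z)$, where
\[
g(p,z):=\mathcal P\F(p,z+Z(p,z))=0 .
\]
The map $g$ is $C^N$. Both $Z$ and $g$ commute with the reflection and with translations in $t$ and $y$.
\end{prop}

The condition $U\perp\bar W'$ only fixes the position of the front. Indeed, for a small solution the $L^2$ product of $W(\cdot+x_0)-\bar W^\eta$ with $\bar W'$ is small at $x_0=0$, and its derivative in $x_0$ is bounded below nearby. It therefore vanishes at some small $x_0$.

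\pf{Proof} Put $V(p,U)=(\bar u_1^\eta-\bar u_1^0+u_1,\ \xi(\eta)u_2)$ and write
\[
\F(p,U)=\B(\omega,V(p,U))U+\N(p,U).
\]
The first component of $\N$ is
\[
\del_x\big((\bar\rho^\eta-\bar\rho^0)u_1\big)+\big(\xi(\eta)\bar\rho^\eta-\xi(0)\bar\rho^0\big)\del_yu_2,
\]
which does not contain $\phi$. The other components are measured in $L^2(\T;H^{s-1}_a)$, and their highest derivatives are $\del_tU$, $\nabla\phi$ and $\nabla^2w$. By the product inequality and the embeddings of section 2, $\N$ is smooth near the origin as a map from $\X^s$ to $\Y^s$, jointly with $p$, for every $s\ge3$. The integral condition in $\Y^s$ holds because of the divergence form. Moreover $\N(p,0)=0$ and $D_U\N(0,0)=0$.

Let $|p|,|z|,\|Z\|_{\X^s}\le r$ with $r$ small. By Theorem \ref{thm5.3} (ii) we can define $\hat Z\in\X^s_\perp$ through
\[
\Q\B(\omega,V)\hat Z=-\Q\big\{\B(\omega,V)z+\N(p,z+Z)\big\},\qquad V=V(p,z+Z).
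\]
Since $z$ is smooth and $\B(\omega_0,0)z=0$, no derivative is lost on the right-hand side, and
\begin{equation}\label{6.2}
\|\hat Z\|_{\X^s}\le C(|p|+|z|+\|Z\|_{\X^s})(|z|+\|Z\|_{\X^s})\le r .
\end{equation}
For two such elements $Z_1,Z_2$, with velocities $V^{(1)},V^{(2)}$, we have
\[
\Q\B(\omega,V^{(1)})(\hat Z_1-\hat Z_2)=-\Q\big\{e_0T_{V^{(1)}-V^{(2)}}\hat\phi+\N(p,z+Z_1)-\N(p,z+Z_2)\big\},
\]
where $\hat\phi$ is the first component of $z+\hat Z_2$. By \eqref{5.2} and Theorem \ref{thm5.3} (i) at the level $s-1$,
\[
\|\hat Z_1-\hat Z_2\|_{\X^{s-1}}\le Cr\|Z_1-Z_2\|_{\X^{s-1}} .
\]
A closed ball of $\X^s_\perp$ is weakly compact, hence complete in the metric of $\X^{s-1}$. So $\Q\F(p,z+Z)=0$ has a unique solution $Z(p,z)$ in the ball. It satisfies \eqref{6.1} by \eqref{6.2}, and it is equivariant by uniqueness. The same difference estimate shows that it is Lipschitz continuous in $(p,z)$ with values in $\X^{s-1}$.

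It remains to prove differentiability. We repeat the construction at a level $\bar s$ which is large in terms of $s$ and $N$. By uniqueness this gives the same $Z$ near the origin. Let $\D=\Q D_U\F(p,z+Z)$, and let $\phi$ be the first component of $z+Z$. Then $\D$ differs from $\Q\B(\omega,V)$ by $\Q D_U\N$ and by the operator
\[
\tilde U\mapsto\Q e_0T_{(\tilde u_1,\xi\tilde u_2)}\phi .
\]
For $4\le s'\le\bar s-1$ both are small from $\X^{s'}$ to $\Y^{s'}$, the second by \eqref{5.2}. Hence $\D^{-1}:\Q\Y^{s'}\to\X^{s'}_\perp$ exists and is uniformly bounded.

The map $\F$ is smooth from $\X^{s'+1}$ to $\Y^{s'}$. Taylor's formula and the Lipschitz bound therefore show that $Z$ is differentiable with values in $\X^{\bar s-2}$, and
\begin{equation}\label{6.3}
\del Z=-\D^{-1}\Q\,\del\F .
\end{equation}
Here $\del\F$ is the derivative of $\F(p,z+Z)$ in $(p,z)$ with $Z$ frozen. Suppose that $Z$ is $C^i$ with values in $\X^{s'}$. Then $\del\F$ is $C^i$ in $\Y^{s'-1}$, and $\D$ is $C^i$ as an operator from $\X^{s''+1}$ to $\Y^{s''}$ for $4\le s''<s'$. Repeated use of
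\[
\D_1^{-1}-\D_2^{-1}=\D_1^{-1}(\D_2-\D_1)\D_2^{-1},
\]
which costs one level each time, shows that $\D^{-1}$ is $C^i$ from $\Q\Y^{s'-1}$ to $\X^{s'-i-2}$. By \eqref{6.3}, $Z$ is $C^{i+1}$ in $\X^{s'-i-2}$. If $\bar s$ is large enough, $N$ steps give $Z\in C^N$ with values in $\X^{s+1}$, and hence $g\in C^N$.\qed

The rest is the classical analysis of an equivariant bifurcation equation; cf.\ \cite{GS}.

\pf{Proof of Theorem \ref{thm4.1}} By (H) and (A4), $\K$ consists of the functions
\[
z=2\re\big(z_1e^{i(t+l_cy)}U_c+z_2e^{i(t-l_cy)}\mathsf SU_c\big),\qquad z_1,z_2\in\mathbb C .
\]
Let $g_1,g_2$ be the means over $(t,y)$ of the $L^2(\R)$ products of $g$ with $e^{i(t+l_cy)}U_c^*$ and $e^{i(t-l_cy)}\mathsf SU_c^*$. Translations rotate $z_1$ and $z_2$ independently, and the reflection exchanges them. Therefore
\[
g_1=z_1\Psi(p,|z_1|^2,|z_2|^2),\qquad g_2=z_2\Psi(p,|z_2|^2,|z_1|^2).
\]
An even function of class $C^{2k}$ is a $C^k$ function of the square of its argument (\cite{Wh}). Using Proposition \ref{prop6.1} with a larger $N$, we may thus assume $\Psi\in C^N$. By \eqref{6.1}, $\mathcal P\B(\omega_0,0)=0$ and (H),
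\[
\Psi(p,r_1,r_2)=i(\omega-\omega_0)-\lambda'\eta+\Lambda r_1+\Gamma r_2+O(|p|^2+r_1^2+r_2^2),
\]
which defines $\Lambda$ and $\Gamma$. Since $\re\lambda'\ne0$, the implicit function theorem solves each of the equations $\Psi(p,\delta^2,0)=0$ and $\Psi(p,\delta^2,\delta^2)=0$ uniquely for $p$. Taking $(z_1,z_2)=(\delta,0)$ and $(\delta,\delta)$, we obtain (i) and (ii); the symmetries of $z$ are inherited by $Z$.

If a solution has $z_1z_2\ne0$, subtraction of the two equations gives
\[
(|z_1|^2-|z_2|^2)(\Lambda-\Gamma+o(1))=0 .
\]
For $\Lambda\ne\Gamma$, every small solution thus has $z_1z_2=0$ or $|z_1|=|z_2|$. This proves (iii).\qed

\pf{Proof of Theorem \ref{thm4.2}} By simplicity of the eigenvalue we can choose the phase so that $\mathsf S\overline{U_c}=U_c$. Then $\mathsf S\overline{U_c^*}=U_c^*$ as well. Now $z=2\re(z_1e^{il_cy}U_c)$; translations rotate $z_1$, and the reflection conjugates it. Hence the reduced equation is $z_1\Psi(\eta,|z_1|^2)=0$ with $\Psi$ real, $\Psi(0,0)=0$ and $\del_\eta\Psi(0,0)=-\lambda'\ne0$. The implicit function theorem gives the result.\qed

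\section{Corrugated slow shocks}

In this section we prove Theorem \ref{thm4.3}. We assume \eqref{1.5} and \eqref{1.6} throughout.

\subsection{An orientation index}

We deform the shock into its upstream state. For $0\le\tau\le1$ put
\[
u=u_-+\tau(\bar u-u_-),\quad\rho=m/u,\quad c^2=P'(\rho),\quad\alpha=m(1-c^2/u^2).
\]
Let $L_\tau$ be the linearization of the stationary part of \eqref{1.1}, \eqref{1.2}, \eqref{3.2} at $(\rho,u,0,h,0)$. The real form of $L_\tau(\xi)$ acts on the reflection symmetric perturbations
\[
(r\cos\xi x_2,\ v_1\cos\xi x_2,\ v_2\sin\xi x_2,\ -hb_1\cos\xi x_2,\ hb_2\sin\xi x_2).
\]
For a decaying element of the kernel, the divergence of the magnetic perturbation vanishes by the argument after \eqref{3.2}. The equations are then equivalent to
\begin{equation}\label{7.1}
\begin{aligned}
(\rho v_1+ur)'+\xi\rho v_2&=0,\\
(2mv_1+(u^2+c^2)r)'+\xi mv_2&=\mu(v_1''-\xi^2v_1)+\mu'(v_1'+\xi v_2)',\\
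mv_2'-\xi c^2r-h^2(b_2'-\xi b_1)&=\mu(v_2''-\xi^2v_2)-\mu'\xi(v_1'+\xi v_2),\\
ub_2-v_2&=\nu(b_2'-\xi b_1),\qquad b_1'=\xi b_2 .
\end{aligned}
\end{equation}
We introduce the mass flux $j=\rho v_1+ur$, so that $r=(j-\rho v_1)/u$, and momentum fluxes $q_1,q_2$. Then \eqref{7.1} becomes
\begin{equation}\label{7.2}
\begin{aligned}
j'&=-\xi\rho v_2,&\mu_0v_1'&=\alpha v_1+(u+c^2/u)j-q_1-\mu'\xi v_2,\\
q_1'&=-\xi mv_2-\mu\xi^2v_1,&\mu v_2'&=mv_2-h^2b_2-q_2+\mu'\xi v_1,\\
q_2'&=\xi(c^2r-h^2b_1)-\mu_0\xi^2v_2,\quad&\nu b_2'&=ub_2-v_2+\nu\xi b_1,\\
b_1'&=\xi b_2 .
\end{aligned}
\end{equation}
We write this as $Y'=C_\tau(x,\xi)Y$, where $Y=(\sigma,v_1,f)\in\R^7$, $\sigma=(j,q_1,q_2,b_1)$ and $f=(v_2,b_2)$. We also put $J=j+mb_1$.

For a constant state we define the energy flux
\[
\Phi=\frac12\Big(\frac{c^2}{m}j^2+\alpha v_1^2+mv_2^2+h^2u(b_1^2-b_2^2)\Big)-\mu(v_1v_1'+v_2v_2')-\mu'v_1(v_1'+\xi v_2).
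\]
By \eqref{7.2} it is a quadratic form in $Y$, continuous in $\xi\ge0$.

\begin{lem}\label{lem7.1}
Let $u>0$ be constant and $\xi>0$. Then the matrix of \eqref{7.2} has no imaginary eigenvalue. Its stable and unstable spaces have dimensions $4$ and $3$. On the stable space $\Phi$ is positive definite, and $(J,b_1,v_1,v_2)$ are coordinates.
\end{lem}

\pf{Proof} We subtract $u$ times the first equation of \eqref{7.1} from the second. We then multiply the first three equations by $c^2r/\rho$, $v_1$ and $v_2$, add them, and use the last line in the magnetic term. The result is
\[
-\Phi'=\mu\sum_{i=1}^2\big((v_i')^2+\xi^2v_i^2\big)+\mu'(v_1'+\xi v_2)^2+\nu h^2(b_2'-\xi b_1)^2 .
\]
If the right-hand side vanishes on an interval, then $v_1=v_2=0$, and \eqref{7.1} gives in turn $b_2=0$, $b_1=0$ and $r=0$. So $\Phi$ decreases strictly along nonzero solutions. Hence there is no nonzero periodic solution, and $\Phi$ is positive definite on the stable space and negative definite on the unstable space.

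Now $\Phi\le0$ if $J=b_1=v_1=v_2=0$, and $\Phi\ge0$ if $v_1=v_2=b_2=0$. These two sets of functionals are therefore injective on the stable and the unstable space respectively. The two dimensions add up to $7$, which proves the lemma.\qed

We orient the stable space at $+\infty$ by $(J,b_1,v_1,v_2)$. The unstable space at $-\infty$ does not depend on $\tau$, and we orient it continuously in $\xi>0$. By Lemma \ref{lem2.2}, the spaces of solutions of \eqref{7.2} decaying at $+\infty$ and at $-\infty$ converge to these spaces and inherit their orientations. With positively oriented bases $Y_1,\dots,Y_4$ and $Y_5,Y_6,Y_7$, we define
\[
d_\tau(\xi)=\operatorname{sign}\det(Y_1,\dots,Y_7)|_{x=0}\in\{0,\pm1\}.
\]
It vanishes exactly when $L_\tau(\xi)$ has a kernel, and elsewhere it is locally constant in $(\tau,\xi)$. By Lemma \ref{lem7.1}, $d_0$ is a nonzero constant. By Lemma \ref{lem5.2} (i), which holds uniformly in $\tau$, $d_\tau(\xi)$ does not vanish for $\xi\ge R_0$. Hence
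\begin{equation}\label{7.3}
d_1(\xi)=d_0\qquad(\xi\ge R_0).
\end{equation}
For long waves the sign is the opposite one.

\begin{prop}\label{prop7.2}
There is a sequence $\xi_n\to+0$ with $d_1(\xi_n)=-d_0$.
\end{prop}

\subsection{Proof of Theorem \ref{thm4.3}}

Let $\tau=1$. Locally in $\xi>0$ the bases can be chosen analytic, so that $d_1$ is the sign of an analytic determinant. By \eqref{7.3} and analytic continuation, its zeros are isolated. Let $o(\xi)\ge0$ be its order of vanishing at $\xi$. By \eqref{7.3} and Proposition \ref{prop7.2}, there is a largest $\xi_*>0$ for which $o(\xi_*)$ is odd. Then
\begin{equation}\label{7.4}
\sum_{l\ge1}o(l\xi_*)\ \text{ is finite and odd.}
\end{equation}

By Proposition \ref{prop3.1} we can apply Proposition \ref{prop6.1} in the stationary case, with $\xi=\xi_*+\eta$ and everything else fixed. We restrict $g$ to the reflection symmetric parts of $\K$ and $\K^*$, which have the same dimension. Then
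\[
g(\eta,z)=\mathcal A(\eta)z+O(|z|^2).
\]
The matrix $\mathcal A$ is block diagonal with respect to the modes $l\ge1$. Its block $\mathcal A_l$ is the ordinary Lyapunov--Schmidt reduction of the real form of $L(l(\xi_*+\eta))$, and is analytic in $\eta$.

We claim that $\det\mathcal A_l$ vanishes to order $o(l\xi_*)$ at $\eta=0$. By the Smith normal form, the order of the determinant of an analytic square matrix is the limit, as $k\to\infty$, of the dimension of its kernel on vector polynomials modulo $\eta^k$. The operator $\Q L(l(\xi_*+\eta))$ is invertible on the complement of $\K$. So for $\mathcal A_l$ this kernel is isomorphic to the space of decaying solutions of $L(l(\xi_*+\eta))U=0$ modulo $\eta^k$. Order by order, such solutions have divergence free magnetic part. They thus correspond to the decaying solutions of \eqref{7.2} modulo $\eta^k$. Again order by order, these are combinations of $Y_1,\dots,Y_4$ on $x\ge0$ and of $Y_5,Y_6,Y_7$ on $x\le0$, with coefficients polynomial in $\eta$, which agree at $x=0$. This is the corresponding kernel for the matrix $(Y_1,\dots,Y_7)|_{x=0}$, and the claim follows.

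By \eqref{7.4}, $\det\mathcal A(\eta)$ changes sign at $\eta=0$. Fix a small $\eta_1>0$. For all sufficiently small $\delta$, the Brouwer degrees of $g(\pm\eta_1,\cdot)$ on $\{|z|<\delta\}$ equal $\operatorname{sign}\det\mathcal A(\pm\eta_1)$, and so they differ. By homotopy invariance, $g(\eta_\delta,z_\delta)=0$ for some $|\eta_\delta|<\eta_1$ and $|z_\delta|=\delta$. Since $\eta_1$ is arbitrarily small, we can arrange that $\eta_\delta\to0$ as $\delta\to0$.

Put $U_\delta=z_\delta+Z(\eta_\delta,z_\delta)$ and $\xi_\delta=\xi_*+\eta_\delta$. Then $|U_\delta|_s\le C\delta$ by \eqref{6.1}. The function $z_\delta$ is the orthogonal projection of $U_\delta$ on $\K$, which contains only modes $l\ne0$. Hence $\|\del_yU_\delta\|_{L^2}\ge\delta$. Finally $\div H=0$, as noted after \eqref{3.2}.\qed

\subsection{Proof of Proposition \ref{prop7.2}}

{\it Step 1: slow modes at the end states.} Let $u=u_\pm$ and $M=M_\pm$. At $\xi=0$ the variable $\sigma$ in \eqref{7.2} is constant, and the block acting on $(v_1,f)$ is the hyperbolic system \eqref{3.3}. For small $\xi$ there are therefore three fast eigenvalues and a four-dimensional slow invariant space. This space is a graph over $\sigma$, analytic in $\xi$, and on it $\sigma'=\xi\mathcal H_\pm(\xi)\sigma$. At $\xi=0$ it is given by
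\[
v_2=ub_2,\qquad q_2=-(h^2-mu)b_2,\qquad q_1=\alpha v_1+(u+c^2/u)j=2uj+(c^2-u^2)r,
\]
and there
\begin{equation}\label{7.5}
2\Phi=\frac{c^2}{m}j^2+h^2ub_1^2+\alpha v_1^2-u(h^2-mu)b_2^2 .
\end{equation}
Put $\Pi_\pm=q_1+mu_\pm b_1$. By \eqref{7.2}, $\mathcal H_\pm(0)$ acts as
\begin{equation}\label{7.6}
(J,\ b_1,\ \Pi_\pm,\ q_2)\longmapsto(0,\ b_2,\ 0,\ c^2r-h^2b_1).
\end{equation}
Consider an eigenvector with $J=0$, $b_1=1$ and eigenvalue $\kappa$. It has $b_2=\kappa$ and $r=(\Pi_\pm+mu)/(c^2-u^2)$. Consequently
\begin{equation}\label{7.7}
\kappa\Pi_\pm=0,\qquad(h^2-mu)\kappa^2=h^2-\frac{\Pi_\pm+mu}{1-M^2}.
\end{equation}
From now on every vector $\sigma$ is written in the coordinates $(J,b_1,\Pi_-,q_2)$.

\vspace{1ex}
{\it Step 2: the upstream state.} Since $M_->1$, it follows from \eqref{7.6} and \eqref{7.7} that $\mathcal H_-(0)$ has the eigenvalues $0,0,\pm\kappa_0$ with $\kappa_0>0$. The eigenvectors for $\pm\kappa_0$ are $(0,1,0,\mp q_*)$, where $q_*=(h^2-mu_-)\kappa_0>0$. Two fast modes are unstable. By Lemma \ref{lem7.1}, exactly one slow mode is unstable for small $\xi>0$, and its direction converges to
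\[
\sigma_5=(0,1,0,-q_*).
\]
The slow stable space converges to the spectral subspace of $\{0,-\kappa_0\}$, on which $\Phi\ge0$. By \eqref{7.5}, $(J,b_1,v_1)$ are coordinates on this subspace. Since $\alpha_->0$, they define the same orientation as $(J,b_1,\Pi_-)$. A positively oriented basis is therefore
\[
\tilde\sigma_1=(1,0,0,*),\qquad\tilde\sigma_2=(0,1,0,q_*),\qquad\tilde\sigma_3=(0,0,1,*),
\]
and
\begin{equation}\label{7.8}
\det(\tilde\sigma_1,\tilde\sigma_2,\tilde\sigma_3,\sigma_5)=-2q_*<0 .
\end{equation}

\vspace{1ex}
{\it Step 3: the downstream state.} Here two fast modes are stable, so the slow stable space has dimension two. Along some sequence $\xi_n\to0$ it converges to a plane $E_+$. This plane is invariant under $\mathcal H_+(0)$, and $\Phi\ge0$ on it. Since $\alpha_+<0$, \eqref{7.5} shows that $(J,b_1)$ are coordinates on $E_+$. Thus $E_+$ has a basis
\[
\sigma_1=(1,0,*,*),\qquad\sigma_2=(0,1,\Delta_0,*).
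\]
By \eqref{7.6}, the line $E_+\cap\{J=0\}$ is invariant, so $\sigma_2$ is an eigenvector. By \eqref{7.7}, its component $\Pi_+$ is either $0$ or $h^2(1-M_+^2)-mu_+$. Since $\Pi_-=\Pi_++m(u_--u_+)b_1$, we find
\[
\Delta_0=m(u_--u_+)\qquad\text{or}\qquad\Delta_0=h^2(1-M_+^2)-m(2u_+-u_-).
\]
By \eqref{1.6}, $\Delta_0>0$ in both cases. With $\sigma_3=(0,0,0,1)$ we obtain
\begin{equation}\label{7.9}
\det(\sigma_1,\sigma_2,\sigma_3,\sigma_5)=\Delta_0>0 .
\end{equation}

\vspace{1ex}
{\it Step 4: comparison of the determinants.} Let $\tau=1$ and apply Lemma \ref{lem2.2} near $\xi=0$. The fast stable space at $+\infty$ and the fast unstable space at $-\infty$ give solutions $Y_3,Y_4$ and $Y_6,Y_7$. They are analytic in $\xi$ and decay at a uniform exponential rate. We choose them so that at $\xi=0$
\[
Y_3=Y_6=(0,-\bar u',0),\qquad Y_4=(0,0,f_+),\qquad Y_7=(0,0,f_-),
\]
with $f_\pm$ as in \eqref{3.4}. The slow modes give solutions $Y_1,Y_2$ decaying at $+\infty$ and $Y_5$ decaying at $-\infty$. We can choose them to converge at $x=0$ along $\xi_n$, with limiting $\sigma$-components $\sigma_1,\sigma_2,\sigma_5$, because $\sigma$ is constant in $x$ when $\xi=0$. The basis $Y_1,\dots,Y_4$ is positively oriented for large $n$. Indeed, in the limit its matrix in the coordinates $(J,b_1,v_1,v_2)$ at $+\infty$ is block triangular, and the diagonal blocks have positive determinants.

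We replace the column $Y_3$ by $(Y_3-Y_6)/\xi$, which does not change the sign of the determinant. This column converges as $\xi\to0$. To find its $\sigma$-component, we integrate the left column of \eqref{7.2} over $x>0$ for $Y_3$ and over $x<0$ for $Y_6$. At $\xi=0$ both solutions have $v_2=b_1=b_2=0$ and $r=\rho\bar u'/\bar u=-\rho'$. The limit is therefore
\[
\Big(\int_\R c^2\rho'\,dx\Big)\sigma_3=\big(P(m/u_+)-P(m/u_-)\big)\sigma_3,
\]
a positive multiple of $\sigma_3$. In the limiting determinant the columns $4$, $6$ and $7$ have $\sigma=0$. It is thus a positive multiple of
\begin{equation}\label{7.10}
\iota\,\det(f_+,f_-)\,\det(\sigma_1,\sigma_2,\sigma_3,\sigma_5),
\end{equation}
where $\iota=\pm1$ depends only on the ordering of rows and columns.

Now let $\tau=0$. We take $Y_1,Y_2,Y_3$ in the slow stable space, with limits $\tilde\sigma_1,\tilde\sigma_2,\tilde\sigma_3$, and $Y_5$ with limit $\sigma_5$. We take fast solutions $Y_4,Y_6,Y_7$ with limits $(0,0,\tilde f_+)$, $(0,1,0)$ and $(0,0,\tilde f_-)$ at $x=0$. Here $\tilde f_\pm$ are the upstream eigenvectors in the same quadrants as $f_\pm$. By Step 2, $Y_1,\dots,Y_4$ is positively oriented. The basis $Y_5,Y_6,Y_7$ has the same orientation at $-\infty$ as the one used for $\tau=1$. The limiting determinant is a positive multiple of
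\[
\iota\,\det(\tilde f_+,\tilde f_-)\,\det(\tilde\sigma_1,\tilde\sigma_2,\tilde\sigma_3,\sigma_5).
\]
Both $\det(f_+,f_-)$ and $\det(\tilde f_+,\tilde f_-)$ are negative. By \eqref{7.8} and \eqref{7.9}, this number and \eqref{7.10} are nonzero and have opposite signs. Hence $d_1(\xi_n)=-d_0$ for large $n$.\qed

\end{document}
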